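\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The $\mathcal H$-Harmonic Bergman Projection Theorem]
{A Short Proof of the $\mathcal H$-Harmonic Bergman Projection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of \"Ureyen's theorem that the
$\mathcal H$-harmonic Bergman projection $P_\beta$ on the hyperbolic ball is
bounded on $L^p_\alpha$ exactly when $\alpha+1<p(\beta+1)$.
We write the coefficients of the reproducing kernel as a quotient of two Laplace
transforms of positive measures.
Combined with the positivity of Ces\`aro means, this determines the size of the
integral means of the kernel.
No asymptotic expansion and no sharp pointwise estimate of the kernel is needed.
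\end{abstract}

\maketitle

\section{Introduction}\label{SI}

Our general reference for function theory on the hyperbolic ball is \cite{St}.
Fix $n\geq 3$, and let $\mathbb B$ and $\mathbb S$ be the open unit ball and the
unit sphere of $\mathbb R^n$.
We abbreviate $\rho(x)=1-|x|^2$.
A function $f\in C^2(\mathbb B)$ is $\mathcal H$-harmonic, written
$f\in\mathcal H(\mathbb B)$, if it is annihilated by the hyperbolic Laplacian
$$\Delta_hf(x)=\rho(x)^2\Delta f(x)+2(n-2)\rho(x)\langle x,\nabla f(x)\rangle.$$

Let $\nu$ and $\sigma$ be the volume measure on $\mathbb B$ and the surface measure
on $\mathbb S$, each of total mass $1$.
For $\alpha>-1$ put $d\nu_\alpha=V_\alpha^{-1}\rho^\alpha\,d\nu$, where
$V_\alpha=\int_{\mathbb B}\rho^\alpha\,d\nu$.
In polar coordinates,
$$d\nu_\alpha(r\zeta)=d\mu_\alpha(r)\,d\sigma(\zeta),\qquad
d\mu_\alpha(r)=\frac{n}{V_\alpha}\,r^{n-1}(1-r^2)^\alpha\,dr.$$
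We write $\|\cdot\|_{p,\alpha}$ for the norm of $L^p_\alpha=L^p(\mathbb B,d\nu_\alpha)$,
and $\mathcal B^p_\alpha=L^p_\alpha\cap\mathcal H(\mathbb B)$ for the weighted Bergman space.
For $\beta>-1$ the Hilbert space $\mathcal B^2_\beta$ has a real and symmetric
reproducing kernel $\mathcal R_\beta$, and the associated Bergman projection is
$$P_\beta f(x)=\int_{\mathbb B}\mathcal R_\beta(x,y)f(y)\,d\nu_\beta(y)
\qquad(f\in L^1_\beta).$$

The aim of this paper is to give a simple proof of the following result of
\"Ureyen \cite[Theorem 1.1]{U1}.

\begin{theorem}\label{Tprojection}
For $\alpha,\beta>-1$ and $1\leq p<\infty$, the operator $P_\beta$ maps $L^p_\alpha$
boundedly into $\mathcal B^p_\alpha$ if and only if
\begin{equation}\label{Projcon}
\alpha+1<p(\beta+1).
\end{equation}
Under this condition, $P_\beta f=f$ for every $f\in\mathcal B^p_\alpha$.
\end{theorem}

The theorem settled a conjecture of M.~Stoll.
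For even $n$, sufficiency goes back to the thesis of Souza Pe\~nalosa; see the
introduction of \cite{U1} for this history.
The obstacle is that $\mathcal R_\beta$ is known only as a series whose coefficients
involve the reciprocal of an integral of a squared hypergeometric function.
In \cite{U1} this integral is converted, through a chain of ${}_2F_1$ and ${}_3F_2$
identities, into a complete asymptotic expansion.
The expansion is inverted and its terms are estimated one by one.
This gives pointwise bounds for $\mathcal R_\beta$ and for its gradient, and the latter
is used to bound the kernel from below on a cone.
Blaschke, Engli\v s and Youssfi \cite{BEY} derive more general expansions, again
from hypergeometric identities.
The extension of Theorem \ref{Tprojection} to all real $\alpha,\beta$ in \cite{U2} and
the weak-type inequality in \cite{Z} build on the estimates of \cite{U1}.
Weighted inequalities are studied in \cite{GWZ}.

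We do not evaluate or expand the integral.
For real $z>0$ and $0\leq r<1$, define
\begin{equation}\label{psi}
\psi_z(r)=r^z\int_0^1t^{z-1}\bigl[(1-t)(1-r^2t)\bigr]^{\frac n2-1}\,dt,
\end{equation}
and set $\psi_0=1$ by convention.
For $z\geq 0$ and $0\leq r,s<1$, let
\begin{equation}\label{JA}
J(z)=\int_0^1\psi_z(r)^2\,d\mu_\beta(r),\qquad
A(z)=A(z;r,s)=\frac{\psi_z(r)\psi_z(s)}{J(z)}.
\end{equation}
In this notation the known series for the kernel, rederived in Lemma \ref{LKernel}, reads
\begin{equation}\label{RepKer}
\mathcal R_\beta(r\zeta,s\eta)=\sum_{m=0}^\infty A(m;r,s)\,Z_m(\zeta,\eta)
\qquad(\zeta,\eta\in\mathbb S),
\end{equation}
where $Z_m$ is the zonal harmonic of degree $m$.
The integral \eqref{psi} is Euler's, and it is also used in \cite{U1}.
Our observation is that, with this normalization, the numerator and the denominator
of $A(z)$ are both Laplace transforms in $z$ of positive measures.
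A bound for such a function automatically bounds all its derivatives, and we obtain
the following.

\begin{theorem}\label{TCoef}
Let $\beta>-1$ and $j=0,1,2,\dots$.
There is a constant $C=C(n,\beta,j)$ such that
$$\Bigl|\frac{d^j}{dz^j}A(z;r,s)\Bigr|\leq C\,z^{\beta+1-j}\,(rs)^{z/4}
\qquad(z\geq 1,\ 0\leq r,s<1).$$
\end{theorem}

Summation by parts then gives the integral means of the kernel.
Because the weights in Theorem \ref{Tprojection} are radial, these means suffice for
both of its directions.

\begin{theorem}\label{TMeans}
Let $\beta>-1$.
For $0\leq r,s<1$ and $\zeta\in\mathbb S$,
$$\int_{\mathbb S}\bigl|\mathcal R_\beta(r\zeta,s\eta)\bigr|\,d\sigma(\eta)
\sim\frac{1}{(1-rs)^{\beta+1}},$$
with implied constants depending only on $n$ and $\beta$.
\end{theorem}

The upper estimate is also a consequence of the pointwise bound in \cite{U1}, so the
contribution here is the proof.
We do not reprove the pointwise bounds of \cite{U1} or its theorem on the Bloch space.

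Several of our tools have precedents.
Pel\'aez and R\"atty\"a \cite{PR} estimate integral means of Bergman kernels on the disc
directly from the moments of a radial weight, and our plan is modelled on theirs.
The positivity of Ces\`aro means of zonal harmonics is due to Kogbetliantz \cite{K}, and
the generating function proof that we include is in the manner of Askey and Pollard
\cite{AP}.
Estimating multipliers through Ces\`aro means is a classical method; see \cite{BC}, and
see \cite{EM} for its use with weighted spaces of Euclidean harmonic functions.
The last step is the usual Schur test, as in \cite[Chapter 1]{HKZ} and \cite{U1}.

Section \ref{SP} lists the textbook facts that we assume and derives \eqref{RepKer}.
Theorems \ref{TCoef}, \ref{TMeans} and \ref{Tprojection} are proved in Sections
\ref{SC}, \ref{SM} and \ref{SProj}, respectively.
No result of \cite{U1} is assumed, and the parity of $n$ plays no role.

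\section{Preliminaries}\label{SP}

\subsection{Notation}

The relation $X\lesssim Y$ means $X\leq CY$, where $C$ depends only on fixed parameters
such as $n,p,\alpha,\beta$ or the order of a derivative.
The relation $X\sim Y$ means $X\lesssim Y\lesssim X$.
By Stirling's formula, for fixed $b>0$ the Beta function satisfies
\begin{equation}\label{Beta}
B(z,b)=\int_0^1t^{z-1}(1-t)^{b-1}\,dt\sim z^{-b}\qquad(z\geq\tfrac14).
\end{equation}

\subsection{Zonal Harmonics}

The facts in this subsection are in \cite[Chapter 5]{ABR}.
Let $H_m(\mathbb S)$ be the space of spherical harmonics of degree $m$.
The zonal harmonic $Z_m$ is real and symmetric, $Z_m(\cdot,\eta)\in H_m(\mathbb S)$,
$Z_0=1$, and
\begin{equation}\label{Orth}
\int_{\mathbb S}Z_m(\zeta,\eta)Y(\eta)\,d\sigma(\eta)=\delta_{mk}\,Y(\zeta)
\qquad(Y\in H_k(\mathbb S)).
\end{equation}
Its size is controlled by
\begin{equation}\label{EstZm}
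|Z_m(\zeta,\eta)|\leq Z_m(\zeta,\zeta)=\dim H_m(\mathbb S)\lesssim(m+1)^{n-2}.
\end{equation}
If $\langle\zeta,\eta\rangle=\cos\theta$, the expansion of the Euclidean Poisson kernel is
\begin{equation}\label{Poisson}
\sum_{m=0}^\infty Z_m(\zeta,\eta)\,w^m=\frac{1-w^2}{(1-2w\cos\theta+w^2)^{n/2}}
\qquad(0\leq w<1).
\end{equation}

\subsection{The Factor $\psi_z(r)$}

For integers $m\geq 1$, Euler's integral for the hypergeometric function says that
$$\psi_m(r)=B(m,\tfrac n2)\,r^m\,{}_2F_1(m,1-\tfrac n2;m+\tfrac n2;r^2).$$
Separation of variables for $\Delta_h$ (\cite[Section 6.1 and Theorem 6.3.1]{St})
therefore takes the following form.
For $m\geq 0$ and $Y\in H_m(\mathbb S)$, the function $r\zeta\mapsto\psi_m(r)Y(\zeta)$ is
$\mathcal H$-harmonic, and every $f\in\mathcal H(\mathbb B)$ can be written as
\begin{equation}\label{seriesH}
f(r\zeta)=\sum_{m=0}^\infty\psi_m(r)f_m(\zeta),\qquad f_m\in H_m(\mathbb S),
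\end{equation}
with uniform convergence on compact subsets of $\mathbb B$.
Since $\Delta_h$ is elliptic with smooth coefficients, $\mathcal H(\mathbb B)$ is closed
under this kind of convergence.

The next lemma is a real-parameter version of known size estimates (compare \cite{U1}).

\begin{lemma}\label{LSize}
For $z\geq\frac12$ and $0\leq r,s<1$,
\begin{equation}\label{EstPsi}
z^{1-n}r^z\lesssim\psi_z(r)\lesssim z^{1-n}r^{z/2},\qquad J(z)\sim z^{1-2n-\beta},
\end{equation}
and consequently
\begin{equation}\label{EstA}
z^{\beta+1}(rs)^z\lesssim A(z;r,s)\lesssim z^{\beta+1}(rs)^{z/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq t\leq 1$,
$$(1-t)^2\leq(1-t)(1-r^2t)=(1-rt)^2-t(1-r)^2\leq(1-rt)^2.$$
Insert this in \eqref{psi}, and substitute $u=rt$ in the upper bound, to get
$$r^zB(z,n-1)\leq\psi_z(r)\leq\int_0^ru^{z-1}(1-u)^{n-2}\,du
\leq r^{z/2}B(\tfrac z2,n-1).$$
The bounds for $\psi_z$ follow from \eqref{Beta}.
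Those for $J$ follow by squaring and integrating, because
\begin{equation*}
\int_0^1r^z\,d\mu_\beta(r)=\frac{n}{2V_\beta}B\Bigl(\frac{z+n}{2},\beta+1\Bigr)
\sim z^{-\beta-1}\qquad(z\geq\tfrac12).\qedhere
\end{equation*}
\end{proof}

\subsection{The Series for the Kernel}

The following facts are known; we repeat the standard computation, which can also be
found in \cite{U1}.

\begin{lemma}\label{LKernel}
Formula \eqref{RepKer} holds, and for each $r_0<1$ the series converges absolutely and
uniformly for $r\leq r_0$, $s<1$ and $\zeta,\eta\in\mathbb S$.
Moreover, $P_\beta f\in\mathcal H(\mathbb B)$ for $f\in L^1_\beta$, and $P_\beta f=f$ for
$f\in\mathcal B^1_\beta$.
\end{lemma}

\begin{proof}
By \eqref{EstZm} and \eqref{EstA}, the $m$th term is $O(m^{\beta+n-1}r_0^{m/2})$,
which gives the convergence.
Call the sum $K(r\zeta,s\eta)$.
It is real and symmetric, and $K(x,\cdot)$ is bounded and $\mathcal H$-harmonic for each
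$x\in\mathbb B$.
For $f\in L^1_\beta$, termwise integration gives
\begin{equation}\label{Pseries}
\int_{\mathbb B}K(r\zeta,y)f(y)\,d\nu_\beta(y)=\sum_{m=0}^\infty\psi_m(r)Y_m(\zeta)
\end{equation}
uniformly on compact sets, where $Y_m\in H_m(\mathbb S)$ is defined by
$$Y_m(\zeta)=\frac1{J(m)}\int_0^1\psi_m(s)
\int_{\mathbb S}Z_m(\zeta,\eta)f(s\eta)\,d\sigma(\eta)\,d\mu_\beta(s).$$
Hence \eqref{Pseries} is $\mathcal H$-harmonic.
If $f\in\mathcal B^1_\beta$ has the expansion \eqref{seriesH}, the inner integral equals
$\psi_m(s)f_m(\zeta)$ by \eqref{Orth}.
Then $Y_m=f_m$, and \eqref{Pseries} equals $f(r\zeta)$.
In particular $K$ reproduces $\mathcal B^2_\beta\subset\mathcal B^1_\beta$, so
$K=\mathcal R_\beta$ by the uniqueness of the reproducing kernel.
\end{proof}

In particular $\mathcal R_\beta$ is continuous on $\mathbb B\times\mathbb B$, and
$\mathcal R_\beta(0,y)=A(0)=1$.

\section{Derivatives of the Coefficients of Reproducing Kernels}\label{SC}

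We begin with a familiar property of Laplace transforms.

\begin{lemma}\label{LLaplace}
Let $\kappa$ be a positive measure on a space $X$, and let $u:X\to(0,1]$ be measurable.
If $G(z)=\int_Xu^z\,d\kappa$ is finite for all $z>0$, then $G$ is smooth on $(0,\infty)$ and
$$|G^{(j)}(z)|\leq j!\,(2/z)^j\,G(z/2)\qquad(j=0,1,2,\dots).$$
\end{lemma}

\begin{proof}
The inequality $v^j\leq j!\,e^v$ with $v=\frac z2|\log u|$ gives
$u^z|\log u|^j\leq j!\,(2/z)^ju^{z/2}$.
This justifies differentiation under the integral sign and proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCoef}]
If $rs=0$, then $A(z)=0$ for $z>0$, so assume $rs>0$.
Put $N(z)=\psi_z(r)\psi_z(s)$ and $k_r(t)=t^{-1}[(1-t)(1-r^2t)]^{n/2-1}\geq 0$.
By \eqref{psi} and \eqref{JA}, for $z>0$,
\begin{align*}
N(z)&=\int_0^1\!\int_0^1(rst\tau)^z\,k_r(t)k_s(\tau)\,dt\,d\tau,\\
J(z)&=\int_0^1\!\int_0^1\!\int_0^1(v^2t\tau)^z\,k_v(t)k_v(\tau)\,dt\,d\tau\,d\mu_\beta(v).
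\end{align*}
Both functions are finite, so Lemma \ref{LLaplace} applies to them.
Estimating $N(z/2)$, $J(z/2)$ and $J(z)$ by \eqref{EstPsi}, we find for $z\geq 1$ that
$$\frac{|N^{(j)}(z)|}{J(z)}\lesssim z^{\beta+1-j}(rs)^{z/4},\qquad
\frac{|J^{(j)}(z)|}{J(z)}\lesssim z^{-j}.$$
Leibniz's rule applied to $AJ=N$ gives
$$A^{(j)}=\frac{N^{(j)}}{J}-\sum_{i=0}^{j-1}\binom ji A^{(i)}\,\frac{J^{(j-i)}}{J},$$
and the theorem follows by induction on $j$.
\end{proof}

\section{Integral Means of Reproducing Kernels}\label{SM}

For a sequence $(a_m)$ write $Da_m=a_m-a_{m+1}$.
The next lemma is classical; its sources are given in Section \ref{SI}.

\begin{lemma}\label{LCesaro}
If $a_m=O(q^m)$ for some $0<q<1$, then for every $\zeta\in\mathbb S$,
$$\int_{\mathbb S}\Bigl|\sum_{m=0}^\infty a_mZ_m(\zeta,\eta)\Bigr|\,d\sigma(\eta)
\leq\sum_{m=0}^\infty\binom{m+n}{n}\bigl|D^{n+1}a_m\bigr|.$$
\end{lemma}

\begin{proof}
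Let $K_m=\sum_{k=0}^m\binom{m-k+n}{n}Z_k$ be the sequence obtained from $(Z_m)$ by
taking partial sums $n+1$ times.
Each such step divides the generating function by $1-w$.
So by \eqref{Poisson} and the power series of the logarithm,
\begin{align*}
\sum_{m=0}^\infty K_m(\zeta,\eta)\,w^m
&=\frac{1+w}{(1-w)^n\,|1-we^{i\theta}|^n}\\
&=(1+w)\exp\Bigl(n\sum_{k=1}^\infty\frac{1+\cos k\theta}{k}\,w^k\Bigr).
\end{align*}
All Taylor coefficients of the last expression are non-negative, and hence $K_m\geq 0$.
By \eqref{Orth} with $Y=1$,
$$\int_{\mathbb S}|K_m(\zeta,\eta)|\,d\sigma(\eta)
=\int_{\mathbb S}K_m(\zeta,\eta)\,d\sigma(\eta)=\binom{m+n}{n}.$$
Summing by parts $n+1$ times gives $\sum_ma_mZ_m=\sum_m(D^{n+1}a_m)K_m$.
There are no boundary terms, since $a_m$ decays geometrically while the iterated partial
sums grow at most polynomially by \eqref{EstZm}.
The triangle inequality finishes the proof.
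\end{proof}

\begin{proof}[Proof of Theorem \ref{TMeans}]
Denote the integral by $M$, and put $a_m=A(m;r,s)$ and $q=(rs)^{1/4}$.
For $m\geq 1$, the mean value theorem for differences and Theorem \ref{TCoef} give
$$|D^{n+1}a_m|\leq\max_{m\leq z\leq m+n+1}|A^{(n+1)}(z)|\lesssim m^{\beta-n}q^m.$$
Also $|D^{n+1}a_0|\lesssim 1$, by $a_0=1$ and \eqref{EstA}.
Therefore, by \eqref{RepKer} and Lemma \ref{LCesaro},
$$M\lesssim 1+\sum_{m=1}^\infty m^\beta q^m\lesssim\frac1{(1-q)^{\beta+1}}
\lesssim\frac1{(1-rs)^{\beta+1}}.$$
Here the second step is a comparison with the binomial series, valid since $\beta>-1$,
and the third uses $1-rs=1-q^4\leq 4(1-q)$.

For the lower estimate one coefficient is enough.
By \eqref{RepKer}, \eqref{Orth} and \eqref{EstZm},
$$a_mZ_m(\zeta,\zeta)
=\int_{\mathbb S}\mathcal R_\beta(r\zeta,s\eta)Z_m(\eta,\zeta)\,d\sigma(\eta)
\leq M\,Z_m(\zeta,\zeta),$$
so $M\geq a_m$ for every $m$.
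If $rs<\frac12$, take $m=0$.
Otherwise let $m$ be the integer part of $1/(1-rs)$.
Since $\log(1/(rs))\leq 2(1-rs)$, we have $(rs)^m\geq e^{-2}$, and \eqref{EstA} gives
$M\gtrsim m^{\beta+1}\sim(1-rs)^{-\beta-1}$.
\end{proof}

\begin{corollary}\label{CSchur}
For each fixed $t$ with $0<t<\beta+1$,
$$\int_{\mathbb B}|\mathcal R_\beta(x,y)|\,\rho(y)^{-t}\,d\nu_\beta(y)
\lesssim\rho(x)^{-t}\qquad(x\in\mathbb B).$$
\end{corollary}

\begin{proof}
Let $r=|x|$.
By Theorem \ref{TMeans} and $1-rs\geq\max\{1-r,1-s\}$, the integral is at most a
constant times
\begin{equation*}
\int_0^r\frac{ds}{(1-s)^{t+1}}+\frac1{(1-r)^{\beta+1}}\int_r^1(1-s)^{\beta-t}\,ds
\lesssim\frac1{(1-r)^t}.\qedhere
\end{equation*}
\end{proof}

\section{Bergman Projection}\label{SProj}

\begin{proof}[Proof of Theorem \ref{Tprojection}]
Suppose first that \eqref{Projcon} holds.
Then both
$$t=\frac{\alpha+1}{p}\qquad\text{and}\qquad t'=\beta+1-t$$
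lie in $(0,\beta+1)$, and
\begin{equation}\label{Exponents}
\alpha-t(p-1)=\beta-t'.
\end{equation}
For $f\in L^p_\alpha$ let
$Qf(x)=\int_{\mathbb B}|\mathcal R_\beta(x,y)|\,|f(y)|\,d\nu_\beta(y)$.
Apply H\"older's inequality to $\rho^t|f|$ with respect to the measure
$|\mathcal R_\beta(x,\cdot)|\rho^{-t}\,d\nu_\beta$, whose total mass is estimated in
Corollary \ref{CSchur}.
This gives
\begin{equation}\label{Holder}
Qf(x)^p\lesssim\rho(x)^{-t(p-1)}
\int_{\mathbb B}|\mathcal R_\beta(x,y)|\,\rho(y)^{t(p-1)}|f(y)|^p\,d\nu_\beta(y),
\end{equation}
which is trivially true when $p=1$.
Integrate \eqref{Holder} against $d\nu_\alpha(x)$.
By \eqref{Exponents}, Tonelli's theorem, the symmetry of $\mathcal R_\beta$, and
Corollary \ref{CSchur} with $t'$ in place of $t$,
\begin{align*}
\|Qf\|_{p,\alpha}^p
&\lesssim\int_{\mathbb B}\rho(y)^{t(p-1)}|f(y)|^p
\int_{\mathbb B}|\mathcal R_\beta(x,y)|\,\rho(x)^{-t'}\,d\nu_\beta(x)\,d\nu_\beta(y)\\
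&\lesssim\int_{\mathbb B}\rho^{t(p-1)-t'}|f|^p\,d\nu_\beta\sim\|f\|_{p,\alpha}^p.
\end{align*}
At $x=0$, inequality \eqref{Holder} reads
$\|f\|_{1,\beta}^p\lesssim\int_{\mathbb B}|f|^p\rho^{\alpha+t'}\,d\nu$, so
$L^p_\alpha\subset L^1_\beta$.
By Lemma \ref{LKernel}, $P_\beta f$ is therefore defined and $\mathcal H$-harmonic, and it
equals $f$ if $f\in\mathcal B^p_\alpha$.
Since $|P_\beta f|\leq Qf$, sufficiency and the last assertion of the theorem are proved.

Conversely, suppose that $\|P_\beta f\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}$, if only for
bounded $f$ with compact support in $\mathbb B$.
Assume, for a contradiction, that $\delta=\alpha+1-p(\beta+1)\geq 0$.
For $0<R<1$, let $f$ equal $\rho^{-\beta-1}$ on $R\mathbb B$ and $0$ elsewhere, and put
$L(R)=\int_{R\mathbb B}\rho^{-1}\,d\nu$.
Because $f$ is radial, only the term $m=0$ survives in \eqref{Pseries}, and $P_\beta f$ is
the constant $L(R)/V_\beta$.
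Hence
$$L(R)^p\lesssim\int_{R\mathbb B}\rho^{\delta-1}\,d\nu.$$
As $R\to 1^-$ we have $L(R)\to\infty$.
The right-hand side stays bounded if $\delta>0$, and it equals $L(R)$ if $\delta=0$.
This forces $\delta=0$ and $p=1$, and so $\alpha=\beta$.

In this remaining case fix $y\in\mathbb B$, and let $g_\varepsilon$ be the characteristic
function of the Euclidean ball of small radius $\varepsilon$ about $y$, normalized so that
$\|g_\varepsilon\|_{1,\beta}=1$.
By continuity of the kernel, $P_\beta g_\varepsilon(x)\to\mathcal R_\beta(x,y)$ for each $x$
as $\varepsilon\to 0$.
Theorem \ref{TMeans}, symmetry and Fatou's lemma now give
$$\int_0^1\frac{d\mu_\beta(r)}{(1-r|y|)^{\beta+1}}
\sim\int_{\mathbb B}|\mathcal R_\beta(x,y)|\,d\nu_\beta(x)
\leq\liminf_{\varepsilon\to 0}\|P_\beta g_\varepsilon\|_{1,\beta}\lesssim 1,$$
uniformly in $y$.
But as $|y|\to 1^-$, the left-hand side increases to
$\int_0^1(1-r)^{-\beta-1}\,d\mu_\beta(r)=\infty$.
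This contradiction shows that \eqref{Projcon} is necessary.
\end{proof}

\end{document}
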